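\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Overdetermined fractional problems in rough sets]{Overdetermined problems for the fractional Laplacian in exterior and annular sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a fractional semilinear equation outside a bounded set of finite perimeter. On each component of the set we prescribe a constant value and a constant nonpositive fractional normal derivative. If there is a nontrivial nonnegative $\cC^s$ solution of finite energy vanishing at infinity, then the set is a ball and the solution is radial. The nonlinearity need not be monotone near zero, and the solution is allowed to exceed its boundary values.

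An example shows that the sign of the normal derivative matters. Annular and bounded sets of finite perimeter are treated as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rigidity of overdetermined problems for $(-\Delta)^s$ in $\R^N$, where $s\in(0,1)$ and $N\ge1$. If $z$ is a boundary point of the set where the equation holds, and $\nu(z)$ is the unit normal pointing into that set, the role of the Neumann datum is played by
\[
(\pa_\nu)_s u(z):=\lim_{t\to0^+}\frac{u(z+t\nu(z))-u(z)}{t^s}.
\]
We begin with two model statements, in which $G$ is a non-empty bounded open set with Lipschitz boundary and with components $G_1,\dots,G_k$, and $f$ is any locally Lipschitz function on $[0,+\infty)$. The full results are in Section~\ref{sec: general}. The first statement is about \emph{exterior sets}.

\begin{theorem}\label{thm: model 1}
Suppose that a nonnegative $u\in\cC^s(\R^N)$ of finite energy solves
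\[
\begin{cases}
(-\Delta)^s u=f(u) & \text{in $\R^N\setminus\overline G$}\\
u=a_i>0 & \text{in $G_i$}\\
(\pa_\nu)_s u=\alpha_i\le0 & \text{a.e. on $\pa G_i$}\\
u(x)\to0 & \text{as $|x|\to+\infty$}
\end{cases}
\]
for some constants $a_i,\alpha_i$. Then $G$ is a ball, and $u$ is radial about its centre and strictly decreasing outside $G$.
\end{theorem}

The second one is about \emph{annular sets}.

\begin{theorem}\label{thm: model 2}
Let $\Omega\supset\overline G$ be a bounded open set with Lipschitz boundary. Suppose that a nonnegative $u\in\cC^s(\R^N)$ solves $(-\Delta)^su=f(u)$ in $\Omega\setminus\overline G$, satisfies on $G_i$ and $\pa G_i$ the conditions of Theorem~\ref{thm: model 1}, vanishes outside $\Omega$, and has $(\pa_\nu)_su$ constant a.e. on $\pa\Omega$. Then $G$ and $\Omega$ are concentric balls, and $u$ is radial and strictly decreasing in $\Omega\setminus G$.
\end{theorem}

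These problems were studied by N. Soave and E. Valdinoci. Their main result \cite[Theorem 1.3]{SV} is Theorem~\ref{thm: model 1} under the following additional hypotheses:
\begin{itemize}
\item $\pa G$ is of class $\cC^2$, and all the $a_i$ are equal to one number $a$;
\item $u<a$ outside $\overline G$, and $\alpha_i<0$;
\item $f$ is non-increasing near $0$;
\item the quotient $(u-a)/\dist(\cdot,G)^s$ is Lipschitz up to the boundary.
\end{itemize}
We remove all of them.

The subject goes back to J. Serrin \cite{Serrin}. For the Laplacian in smooth exterior domains, symmetry was proved by W. Reichel \cite{Reichel} when $f$ is non-increasing near $0$, and by A. Aftalion and J. Busca \cite{AB} for another class of nonlinearities. B. Sirakov \cite{Sirakov} allowed different constants $a_i$ and dropped the bound $u<a$, so Theorem~\ref{thm: model 1} includes a fractional counterpart of his theorem. For a positive normal derivative, non-radial examples were built by A. Ros, D. Ruiz and P. Sicbaldi \cite{RRS}. A. Figalli and Y. R.-Y. Zhang \cite{FZ} extended Serrin's theorem for the torsion problem to sets of finite perimeter satisfying a density bound.

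In the nonlocal case, bounded sets were treated by M. M. Fall and S. Jarohs \cite{FJ}. Exterior and annular sets appear, besides \cite{SV}, in \cite{LL} and, for more general operators, in \cite{BJ}; see \cite{CP} for a condition on a parallel surface. The proofs in \cite{FJ,SV,LL,BJ} use moving planes and need a smooth boundary. The corner argument also needs information on the boundary quotient, a point discussed in \cite{DM,Baratta}. For bounded sets and $f(t)=t^q$ with $0<q<1$, rigidity was obtained by S. M. Djitte and I. A. Minlend \cite{DM} among convex $\cC^{1,1}$ sets, and by Z. Deng \cite{Deng} among $\cC^3$ domains. We know of no earlier result with $(\pa_\nu)_su$ prescribed on a merely Lipschitz boundary.

We do not move planes. We test the equation with the infinitesimal generator of a continuous Steiner symmetrization, a deformation developed by F. Brock \cite{Brock} and applied to overdetermined problems in \cite{BH,CWZ,DM}. That it strictly decreases nonlocal energies was shown by J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao \cite{CHVY} for interaction energies, and by M. G. Delgadino and M. Vaughan \cite{DV} for fractional seminorms. Lemma~\ref{lem: sign} is an infinitesimal form of their computation with pairs of intervals. Our main task is to find the boundary term produced by this rough test function on a rough set. The term has the same form as in the Pohozaev identity of X. Ros-Oton and J. Serra \cite{RSPoh}, and it cancels between the two ends of each chord of $G$.

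\subsection{The general setting}\label{sec: general}

From now on $G$ is a bounded measurable set, split into finitely or countably many disjoint sets $G_i$, $i\ge1$, with
\begin{equation}\label{per}
\sum_{i\ge1}\Per(G_i)=\Per(G)<+\infty .
\end{equation}
For instance, one can take the indecomposable components \cite{ACMM} of any bounded set of finite perimeter. No density estimate is assumed. The reduced boundary is denoted by $\pa^*$, and sets are identified when they differ by a null set. We suppose that
\begin{equation}\label{hyp f}
f\in\cC^{0,\beta}_{\rm loc}([0,+\infty))\quad\text{for some $\beta\in(0,1)$ with $\beta>1-2s$},
\end{equation}
which is true for all locally Lipschitz functions. The boundary conditions are
\begin{equation}\label{bc}
u=a_i\ \text{ a.e. in $G_i$},\qquad (\pa_\nu)_su=\alpha_i\le0\ \text{ $\cH^{N-1}$-a.e. on $\pa^*G_i$}\qquad(i\ge1),
\end{equation}
where $a_i,\alpha_i$ are constants. Weak solutions in a measurable set are defined in Section~\ref{sec: def}; in Lipschitz open sets they are the usual ones.

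\begin{theorem}\label{thm: main 1}
Assume \eqref{per} and \eqref{hyp f}, and let $f$ be Lipschitz near $0$. Let $u\in\cC^s(\R^N)$ be a weak solution of $(-\Delta)^su=f(u)$ in $\R^N\setminus G$, of finite energy, which satisfies \eqref{bc} and
\[
u\ge0,\qquad u\not\equiv0,\qquad u(x)\to0\ \text{ as $|x|\to+\infty$}.
\]
Then $G=B_r(x_0)$ for some $x_0\in\R^N$ and $r\ge0$. Moreover, $u$ is a function of $|x-x_0|$, strictly decreasing outside $G$.
\end{theorem}

\begin{theorem}\label{thm: main 2}
Assume \eqref{per} and \eqref{hyp f}, and let $\Omega\supset G$ be a bounded set with $\Per(\Omega\setminus G)=\Per(\Omega)+\Per(G)<+\infty$. Let $u\in\cC^s(\R^N)$, $u\ge0$, $u\not\equiv0$, be a weak solution of $(-\Delta)^su=f(u)$ in $\Omega\setminus G$ which satisfies \eqref{bc} and, for some $\alpha_0\in\R$,
\[
u=0\ \text{ a.e. in $\R^N\setminus\Omega$},\qquad(\pa_\nu)_su=\alpha_0\ \text{ $\cH^{N-1}$-a.e. on $\pa^*\Omega$}.
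\]
Then $G=B_r(x_0)$ and $\Omega=B_R(x_0)$ for some $x_0$ and $0\le r<R$. Moreover, $u$ is a function of $|x-x_0|$, strictly decreasing in $\Omega\setminus G$.
\end{theorem}

The set $G$ may be empty. Then Theorem~\ref{thm: main 1} gives the radial symmetry of entire solutions of finite energy, and Theorem~\ref{thm: main 2} becomes a fractional Serrin theorem for rough sets.

\begin{corollary}
Let $\Omega$ be a bounded set of finite perimeter and assume \eqref{hyp f}. Suppose that $(-\Delta)^su=f(u)$ has a nontrivial nonnegative weak solution $u\in\cC^s(\R^N)$ in $\Omega$, vanishing outside $\Omega$, with $(\pa_\nu)_su$ constant a.e. on $\pa^*\Omega$. Then $\Omega$ is a ball.
\end{corollary}

The condition $\alpha_i\le0$ is automatic when $u\le a_i$ near $G_i$. In general it cannot be omitted, even for smooth data and connected $G$.

\begin{theorem}\label{thm: sharp}
Let $N>2s$ and $G=\{1<|x|<2\}$. There are $a,\alpha>0$, a function $f\in\cC^\infty(\R)$ vanishing near $0$, and a positive $u\in\cC^s(\R^N)$ of finite energy, tending to $0$ at infinity, such that $(-\Delta)^su=f(u)$ in $\R^N\setminus\overline G$, $u=a$ in $G$, and $(\pa_\nu)_su=\alpha$ on the whole of $\pa G$.
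\end{theorem}

Passing to $-u$, one sees that $u\ge0$ cannot be omitted from Theorem~\ref{thm: main 1} either.

\begin{remark}
Finite energy and $u\in\cC^s(\R^N)$ are both assumed in \cite{SV}. The first is automatic if $f$ is non-increasing near $0$, see Remark~\ref{rem: energy}. The second is automatic for bounded solutions in $\cC^{1,\gamma}$ sets \cite{RSC1}; we do not know whether in Lipschitz sets it follows from the other hypotheses. For the Laplacian, Serrin's theorem fails among sets of finite perimeter unless some further condition is imposed, see the discussion in \cite{DHN}. Finally, \eqref{hyp f} covers the powers $t^q$ of \cite{DM,Deng} only for $q>1-2s$.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec: prelim} contains the definitions and the estimates which replace the smoothness of the boundary. Theorems~\ref{thm: main 1}, \ref{thm: main 2} and \ref{thm: sharp} are proved in Sections~\ref{sec: ext}, \ref{sec: ann} and \ref{sec: ex}, respectively. The appendix compares two notions of weak solution, and shows that Theorems~\ref{thm: model 1} and \ref{thm: model 2} are special cases.

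\section{Definitions and preliminaries}\label{sec: prelim}

\subsection{Definitions}\label{sec: def}
We write $L=(-\Delta)^s$ for the operator with symbol $|\xi|^{2s}$, and
\[
\cE(u,v):=\frac{c_{N,s}}2\iint_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy
\]
for its bilinear form. \emph{Finite energy} means $\cE(u,u)<+\infty$. Functions in $\cC^s(\R^N)$ are bounded and globally $s$-H\"older continuous.

To treat both problems together, we set $G_0:=\emptyset$ in the exterior case, and $G_0:=\R^N\setminus\Omega$, $a_0:=0$ in the annular case. The equation then holds in
\[
D:=\R^N\setminus(G_0\cup G).
\]
For $u\in\cC^s(\R^N)$ we have
\begin{equation}\label{Ws1}
|\cE(u,\varphi)|\le C[u]_{\cC^s}[\varphi]_{W^{s,1}},\qquad[\varphi]_{W^{s,1}}:=\iint\frac{|\varphi(x)-\varphi(y)|}{|x-y|^{N+s}}\,dx\,dy,
\end{equation}
and the right hand side is finite for $\varphi\in BV(\R^N)$. We call $u$ a \emph{weak solution} in $D$ if
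\begin{equation}\label{weak}
\cE(u,\phi\one_D)=\int_Df(u)\phi\qquad\text{for all $\phi\in\cC^\infty_c(\R^N)$}.
\end{equation}
Until the end of Section~\ref{sec: ann}, $u$ is as in Theorem~\ref{thm: main 1} or as in Theorem~\ref{thm: main 2}, and all the lemmas hold in both cases. Constants may depend on $N$, $s$, $f$, $u$ and $D$.

\subsection{Sets of finite perimeter}
We refer to \cite{AFP} for the standard theory. Let $\sigma:=|\nabla\one_D|$, which is the restriction of $\cH^{N-1}$ to $\pa^*D$. Since $\nabla\one_D=-\sum_{i\ge0}\nabla\one_{G_i}$ and the total masses add up, we have $\sigma=\sum_{i\ge0}|\nabla\one_{G_i}|$. Hence $\sigma$-a.e. $z\in\pa^*D$ is \emph{regular}, in the following sense: it lies on exactly one $\pa^*G_i$, the inner normal $\nu(z)$ of $D$ is the outer normal of $G_i$, and $(\pa_\nu)_su(z)=\alpha_i=:\alpha(z)$. At such a point $u(z)=a_i$. By De Giorgi's theorem, $\sigma(B_r(z))\le C_zr^{N-1}$, and the sets $(D-z)/\eps$ and $(G_i-z)/\eps$ converge locally in measure to $\{y\cdot\nu(z)>0\}$ and $\{y\cdot\nu(z)<0\}$.

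For a finite measure $\mu$ let $\cM\mu(x):=\sup_{r>0}r^{-N}\mu(B_r(x))$. We shall use the weak type inequality and its consequence, Kolmogorov's inequality:
\begin{equation}\label{weak type}
|\{\cM\mu>t\}|\le\frac{C\mu(\R^N)}t,\qquad\int_E(\cM\mu)^\gamma\le C|E|^{1-\gamma}\mu(\R^N)^\gamma\quad(0<\gamma<1).
\end{equation}
The function $M:=\cM\sigma$ is our substitute for the inverse of the distance from the boundary. Unless $D=\R^N$, it satisfies $M(x)\ge c(1+|x|)^{-N}$.

\begin{lemma}\label{lem: M}
{\rm(i)} Let $E$ be $D$ or one of the $G_i$. For a.e. $x\in E$ and all $\rho>0$,
\[
|B_\rho(x)\setminus E|\le C\rho^N\min\{1,\rho M(x)\}.
\]
{\rm(ii)} For every $x$, every $\rho>0$ and every measurable $E\subset B_\rho(x)$,
\[
\int_EM^s\le C|E|^{1-s}\Big(\rho^N\sup_{r\ge\rho}r^{-N}\sigma(B_r(x))\Big)^s.
\]
\end{lemma}

\begin{proof}
(i) By the Poincar\'e inequality, the averages of $\one_E$ on $B_r(x)$ and on $B_{r/2}(x)$ differ by at most $Cr^{1-N}\sigma(B_r(x))\le CrM(x)$. At a density point of $E$, sum over $r=2^{-j}\rho$.

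(ii) Apply \eqref{weak type} to the part of $\sigma$ in $B_{2\rho}(x)$. On $B_\rho(x)$, the maximal function of the remaining part is at most $2^N\sup_{r\ge\rho}r^{-N}\sigma(B_r(x))$.
\end{proof}

\subsection{The fractional heat kernel}
Let $p=p^{(N)}$ be the kernel of $e^{-L}$. It is smooth and radial, it is comparable to $(1+|x|)^{-N-2s}$ \cite{BG}, and $\nabla p^{(N)}(x)=-2\pi x\,p^{(N+2)}(|x|)$ by subordination, see \cite{BoJa}. Also, $2s\,Lp=Np+x\cdot\nabla p$ by scaling. Therefore
\begin{equation}\label{kernel}
p+|Lp|\le C(1+|x|)^{-N-2s},\qquad|\nabla p|+|\nabla Lp|\le C(1+|x|)^{-N-2s-1}.
\end{equation}
For a kernel $k$ we write $k_r(x):=r^{-N}k(x/r)$. The gradient formula also gives
\begin{equation}\label{lower}
-\eps^{-2s}\pa_Np_\eps(x)\ge c\,x_N(1+|x|)^{-N-2s-2}\qquad\text{for $x_N>0$, $0<\eps\le1$}.
\end{equation}
We set
\[
P_rv:=p_r*v=e^{-r^{2s}L}v,\qquad Q_rv:=\int_0^rP_\rho v\,d(\rho^{2s}).
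\]
Thus $r^{-2s}Q_r$ is an approximate identity as $r\to0$. Suppose that $v$ is continuous, $|v|\le C(1+|x|)^s$, and the distribution $Lv$ lies in $L^1+L^\infty$. Then $P_rLv=r^{-2s}(Lp)_r*v$, and integration of the heat equation in time gives
\begin{equation}\label{duhamel}
v-P_rv=Q_rLv.
\end{equation}
Lastly, let $|k|\le C(1+|\cdot|)^{-N-\lambda}$ and $0\le\gamma<\lambda$. Summing over dyadic annuli,
\begin{equation}\label{dyadic}
\int_{B_\rho(x)}|v|\le A\rho^{N+\gamma}\ \text{ for all $\rho>0$}\quad\Longrightarrow\quad(|k_r|*|v|)(x)\le CAr^\gamma .
\end{equation}

\subsection{Regularity results}
We need two known facts, \cite[Theorem 4.1]{RSstable} and \cite[Theorem 1.4]{ARO}. They will be applied only in half-spaces and near spheres.

\begin{proposition}\label{prop: known}
{\rm(i)} Let $U$ be continuous, with $|U(y)|\le C(1+|y|)^s$. If $LU=0$ in $\{y\cdot\nu>0\}$ and $U=0$ in $\{y\cdot\nu\le0\}$, then $U$ is a multiple of $(y\cdot\nu)_+^s$.

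{\rm(ii)} Let $E$ be a smooth open set, let $d$ be the distance from $\pa E$, smoothed away from $\pa E$, and let $\gamma>0$ be small. If $v\in L^\infty(\R^N)$ solves $Lv=h$ in $E\cap B_1$ and vanishes in $B_1\setminus E$, then
\[
\|v/d^s\|_{\cC^{s+\gamma}(\overline E\cap B_{1/2})}\le C\big(\|h\|_{\cC^\gamma}+\|v\|_{L^\infty(\R^N)}\big).
\]
\end{proposition}

We now study $u$. In the exterior case $f(0)=0$, as one sees by translating a test function to infinity, and we put $b:=f(u)$. In the annular case we fix $\chi\in\cC_c^\infty(\R^N)$ with $\chi=1$ on $\Omega$, and we put $b:=f(u)-f(0)(1-\chi)$, which has compact support. In both cases $b$ is bounded and uniformly continuous, and $b=f(u)$ in $D$.

\begin{lemma}\label{lem: g}
We have $Lu=b+g$ in the sense of distributions in $\R^N$, where $g=0$ in $D$, $|g|\le CM^s$, and $g\in L^q(\R^N)$ for $1\le q<1/s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: M}(i), for a.e. $x\in G_i$,
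\[
\int\frac{|u(x)-u(y)|}{|x-y|^{N+2s}}\,dy\le C\int_{\R^N\setminus G_i}\frac{dy}{|x-y|^{N+s}}\le C\int_0^\infty\frac{\min\{1,\rho M(x)\}}{\rho^{1+s}}\,d\rho= CM(x)^s .
\]
By \eqref{weak type}, $M^s\in L^q_{\rm loc}$ for $q<1/s$. So Fubini's theorem gives $\cE(u,\phi\one_{\R^N\setminus D})=\int_{\R^N\setminus D}h\phi$, where $h(x):=c_{N,s}\int(u(x)-u(y))|x-y|^{-N-2s}dy$. Adding \eqref{weak}, we find $Lu=b+g$ with $g=(h-b)\one_{\R^N\setminus D}$. The function $b\one_{\R^N\setminus D}$ is bounded and has bounded support, and $|g(x)|\le C|x|^{-N-2s}$ for large $|x|$. The claims follow.
\end{proof}

\begin{remark}\label{rem: energy}
Finite energy has not been used yet. It is automatic when $b_+\in L^1$, in particular in the annular case, or if $f$ is non-increasing near $0$. Indeed, let $u^\delta:=(u-\delta)_+$, which has compact support. By \eqref{duhamel},
\[
\frac12\iint p_\eps(x-y)(u^\delta(x)-u^\delta(y))^2\le\int u^\delta(u-P_\eps u)\le\eps^{2s}\|u\|_\infty\|(b+g)_+\|_1 .
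\]
Since $\eps^{-2s}p_\eps(x)\ge c(\eps+|x|)^{-N-2s}$, it suffices to let $\eps,\delta\to0$.
\end{remark}

Thus $u$ has finite energy in both cases, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int|k(\cdot-y)|\,|u(\cdot)-u(y)|\,dy\in L^2\cap L^\infty\qquad\text{if $|k|\le C(1+|\cdot|)^{-N-2s}$}.
\end{equation}

\begin{lemma}\label{lem: Pg}
Let $\theta:=\min\{2s,1\}$, so that $\theta>s$. For $0<r\le1$,
\begin{align}
|P_rg|&\le Cr^{-s}\min\{1,rM\}^\theta&&\text{a.e. in $D$},\label{Pg}\\
|\nabla P_rg|&\le Cr^{-1-s}\min\{1,rM\}&&\text{a.e. in $\R^N$}.\label{DPg}
\end{align}
\end{lemma}

\begin{proof}
The kernels $Lp$ and $\nabla Lp$ have zero mean. With $v:=u-u(x)$ we thus have
\begin{equation}\label{PLu}
P_rLu(x)=r^{-2s}((Lp)_r*v)(x),\qquad\nabla P_rLu(x)=r^{-1-2s}((\nabla Lp)_r*v)(x).
\end{equation}
As $|v(y)|\le C|x-y|^s$ and $b$ is bounded, $|P_rg|+r|\nabla P_rg|\le Cr^{-s}$ everywhere.

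For a.e. $x\in D$, the two parts of Lemma~\ref{lem: M} give
\[
\int_{B_\rho(x)}|g|\le C\int_{B_\rho(x)\setminus D}M^s\le C\rho^NM(x)^s\min\{1,\rho M(x)\}^{1-s}\le CM(x)^{s+\gamma}\rho^{N+\gamma}
\]
for every $\gamma\in[0,1-s]$. We use \eqref{dyadic} with $k=p$, $\gamma=\theta-s$, and with $k=\nabla p$, $\gamma=1-s$. This proves \eqref{Pg} and \eqref{DPg} in $D$.

For a.e. $x\in G_i$, Lemma~\ref{lem: M}(i) gives
\[
\int_{B_\rho(x)}|v|\le CM(x)\rho^{N+1+s},\qquad\int_{B_\rho(x)}|f(u)-f(u(x))|\le CM(x)\rho^{N+1}.
\]
By \eqref{kernel}, \eqref{dyadic} and \eqref{PLu}, $|\nabla P_rLu(x)|\le Cr^{-s}M(x)$ and $|\nabla P_rf(u)(x)|\le CM(x)$. In the annular case we also have $|\nabla P_r\chi|\le C(1+|x|)^{-N}\le CM$. This proves \eqref{DPg} in $G_i$.
\end{proof}

\begin{lemma}\label{lem: grad}
We have $b\in L^2$ and $\nabla u\in L^1+L^2$. Moreover,
\begin{equation}\label{grad}
|\nabla u|\le CM^{1-s}+V,\qquad\text{with $V\in L^{q_1}+L^\infty$ for some $q_1>\tfrac1{1-s}$}.
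\end{equation}
\end{lemma}

\begin{proof}
Outside a large ball, either $b=0$ or $u$ takes values where $f$ is Lipschitz. So there is a ball $B$ such that
\[
|b(x)-b(y)|\le C\big(|u(x)-u(y)|+\one_B(x)+\one_B(y)\big),
\]
and $b-P_1b\in L^2$ by \eqref{CS}. Also $P_1b=P_1Lu-P_1g\in L^2$, by \eqref{CS}, \eqref{PLu} and $g\in L^1$. Hence $b\in L^2$.

By \eqref{duhamel}, $u=P_1u+Q_1g+Q_1b$. Here $\nabla P_1u\in L^2\cap L^\infty$ by \eqref{CS}, while \eqref{DPg} gives
\[
|\nabla Q_1g|\le C\int_0^1\rho^{s-2}\min\{1,\rho M\}\,d\rho\le C\min\{M,M^{1-s}\}.
\]
By \eqref{weak type}, the last function is in $L^q$ for $1<q<1/(1-s)$. We fix such a $q\le2$; if $s\le1/2$ we also require $q/\beta>1/(1-s)$. Let $X:=L^q+L^2$ and $\delta_hv:=v(\cdot+h)-v$.

Suppose that $\|\delta_hu\|_X\le C|h|^\tau$ for $|h|\le1$, with some $\tau\in(0,1]$. This holds for $\tau=s$, because $u$ has finite energy. After enlarging $B$, for $|h|\le1$ we have
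\[
|\delta_hb|\le C|\delta_hu|+C\one_B(|\delta_hu|^\beta+|h|),
\]
and hence $\|\delta_hb\|_X\le C|h|^{\beta\tau}$. The same bound holds for $|h|\ge1$, as $b\in L^2$. Since $\nabla p$ has zero mean, it follows that $\|\nabla P_\rho b\|_X\le C\rho^{\beta\tau-1}$. Thus, for $|h|\le1$,
\[
\|\delta_hQ_1b\|_X\le C\int_0^1\min\{|h|^{\beta\tau},|h|\rho^{\beta\tau-1}\}\,d(\rho^{2s})\le C|h|^{\tau'}
\]
whenever $\tau'\le1$ and $\tau'<\beta\tau+2s$. So $\tau$ can be replaced by $\tau'$. Since $\beta\tau+2s-\tau\ge\beta+2s-1>0$, we reach $\tau=1$ in finitely many steps. Therefore $\nabla u\in X\subset L^1+L^2$.

It remains to estimate $\nabla Q_1b$. If $s>1/2$ it is bounded, because $|\nabla P_\rho b|\le C/\rho$. If $s\le1/2$, let $Y:=L^{q/\beta}+L^\infty$. From $|\delta_hb|\le C|\delta_hu|^\beta+C|h|^\beta$ we get $\|\delta_hb\|_Y\le C|h|^\beta$, whence $\|\nabla Q_1b\|_Y\le C\int_0^1\rho^{\beta-1}d(\rho^{2s})<+\infty$.
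\end{proof}

\begin{lemma}\label{lem: blow}
Let $z$ be a regular point. As $\eps\to0^+$, locally uniformly in $\R^N$,
\[
U_\eps(y):=\eps^{-s}(u(z+\eps y)-u(z))\ \to\ U(y):=\alpha(z)\,(y\cdot\nu(z))_+^s .
\]
\end{lemma}

\begin{proof}
The $U_\eps$ are uniformly $s$-H\"older and $|U_\eps(y)|\le C|y|^s$. Let $U_0$ be a subsequential limit. It vanishes on $\{y\cdot\nu\le0\}$, since $U_\eps=0$ a.e. in $(G_i-z)/\eps$. If $B$ is a ball in $\{y\cdot\nu>0\}$, then $|(z+\eps B)\setminus D|=o(\eps^N)$. Lemmas~\ref{lem: M}(ii) and \ref{lem: g} give
\[
\int_{z+\eps B}|g|\le o(\eps^{N(1-s)})\,\eps^{(N-1)s}=o(\eps^{N-s}).
\]
Hence $LU_\eps=\eps^s(b+g)(z+\eps\,\cdot)\to0$ in $L^1(B)$, and $LU_0=0$ in $\{y\cdot\nu>0\}$. By Proposition~\ref{prop: known}(i), $U_0$ is a multiple of $(y\cdot\nu)^s_+$. Finally, $U_0(\nu)=(\pa_\nu)_su(z)=\alpha(z)$.
\end{proof}

\section{The overdetermined problem in exterior sets}\label{sec: ext}

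By Fubini's theorem, $\sigma(\{\nu\cdot e=0\})=0$ for a.e. $e\in\mathbb S^{N-1}$. We fix such a direction, call it $e_N$, and write $x=(x',x_N)$. Lines parallel to $e_N$ are called vertical. We shall define quantities $J_\eps$ which stay below a negative constant unless $u$ is symmetric in $x_N$. Then we shall deduce from the equation and the boundary conditions that $\liminf_{\eps\to0}J_\eps\ge0$.

For $0<h<u(x)$, let $I(x,h)$ be the component of $\{t\in\R:u(x',t)>h\}$ which contains $x_N$. It is a bounded interval, and its midpoint $m(x,h)$ is a Borel function of $(x,h)$. Let $\psi:=\tanh$. For a piecewise continuous $F$ we define
\[
W_F(x):=\int_0^{u(x)}F(h)\,\psi(m(x,h))\,dh,\qquad W:=W_1 .
\]
Our test function is $\pa_NW$.

\begin{lemma}\label{lem: W}
On a.e. vertical line, every $W_F$ is locally absolutely continuous and tends to $0$ at infinity, and a.e. on that line
\[
|\pa_NW|\le|\pa_Nu|,\qquad\pa_NW_F=F(u)\,\pa_NW .
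\]
In particular, $\pa_NW=0$ a.e. outside $D$, and $\int_{\R^N}b\,\pa_NW=0$.
\end{lemma}

\begin{proof}
Let $x,y$ lie on a vertical line, and let $\mu$ be the minimum of $u$ on the segment $[x,y]$. For $h<\mu$ we have $I(x,h)=I(y,h)$, so
\begin{equation}\label{incr}
W_F(y)-W_F(x)=\int_\mu^{u(y)}F(h)\psi(m(y,h))\,dh-\int_\mu^{u(x)}F(h)\psi(m(x,h))\,dh .
\end{equation}
By Lemma~\ref{lem: grad}, $u$ is locally absolutely continuous on a.e. vertical line. On such a line,
\[
|W_F(y)-W_F(x)|\le\sup_{u([x,y])}|F|\ \int_{[x,y]}|\pa_Nu| .
\]
This gives the absolute continuity and the inequality. Applied to $F-F(u(x))$ in place of $F$, it gives the chain rule at a.e. $x$ such that $F$ is continuous at $u(x)$. On the finitely many remaining level sets of $u$, both sides of the chain rule vanish a.e.

Since $\nabla u=0$ a.e. in each $G_i$, we have $\pa_NW=0$ a.e. outside $D$. Thus $b\,\pa_NW=\pa_NW_f$. This function is integrable by Lemma~\ref{lem: grad}, and its integral on a.e. vertical line is zero because $|W_f|\le Cu$.
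\end{proof}

For $0<\eps\le1$ we set
\[
J_\eps:=\eps^{-2s}\int_{\R^N}(u-P_\eps u)\,\pa_NW .
\]
The integral converges absolutely, by \eqref{CS} and Lemma~\ref{lem: grad}.

\begin{lemma}\label{lem: sign}
If $\liminf_{\eps\to0}J_\eps\ge0$, then there is $\lambda\in\R$ such that, for every $x'$, $u(x',x_N)$ is a non-increasing function of $|x_N-\lambda|$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $u^\delta:=(u-\delta)_+$ and $W^\delta:=W_{\one_{(\delta,\infty)}}$. Both have compact support, and the set $S_\delta:=\{(x,h):\delta<h<u(x)\}$ is bounded. By Lemma~\ref{lem: W}, $\pa_NW^\delta=\one_{\{u>\delta\}}\pa_NW$ and $\int u^\delta\pa_NW^\delta=0$. Integrating by parts, and using that $\pa_Np_\eps$ is odd, we find
\begin{align*}
\int(u^\delta-P_\eps u^\delta)\,\pa_NW^\delta&=\iint W^\delta(x)\,u^\delta(y)\,\pa_Np_\eps(x-y)\,dx\,dy\\
&=\frac12\iint_{S_\delta\times S_\delta}\big[\psi(m(x,h))-\psi(m(y,l))\big]\,\pa_Np_\eps(x-y).
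\end{align*}
We integrate first in $x_N$ and $y_N$. The last expression becomes
\begin{equation}\label{pairs}
-\frac12\int_{h,l>\delta}\ \sum_{I,I'}\big[\psi(m_I)-\psi(m_{I'})\big]\,A_\eps(I,I')\;dx'\,dy'\,dh\,dl .
\end{equation}
Here $I$ and $I'$ run over the components of $\{u(x',\cdot)>h\}$ and $\{u(y',\cdot)>l\}$, their midpoints are $m_I$ and $m_{I'}$, and
\[
A_\eps(I,I'):=-\int_I\int_{I'}\pa_Np_\eps(x'-y',t-\tau)\,d\tau\,dt .
\]
Let $\varrho:=m_I-m_{I'}$ and $\omega(t):=|(I-m_I)\cap(I'-m_{I'}+t)|$. The function $\omega$ is even, continuous, non-increasing in $|t|$ and positive at $0$, and
\[
A_\eps(I,I')=\int_0^\infty\big(-\pa_Np_\eps(x'-y',t)\big)\,\big[\omega(t-\varrho)-\omega(t+\varrho)\big]\,dt .
\]
If $\varrho>0$, the last bracket is nonnegative and has integral $\int_{-\varrho}^\varrho\omega>0$. If $\varrho<0$, the signs are reversed. So every term of the sum in \eqref{pairs} is nonnegative. By \eqref{lower}, it is at least $\eps^{2s}$ times a quantity which does not depend on $\eps$ or $\delta$, and which is positive when $m_I\ne m_{I'}$.

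We let $\delta\to0$. Since $|u^\delta(x)-u^\delta(y)|\le|u(x)-u(y)|$, dominated convergence and \eqref{CS} show that $\int(u^\delta-P_\eps u^\delta)\pa_NW^\delta\to\eps^{2s}J_\eps$. In \eqref{pairs} we use monotone convergence. It follows that $\sup_{\eps\le1}J_\eps<0$, unless $m$ is a.e. equal to a constant $\lambda$ on $\{0<h<u(x)\}$. In the latter case, for a.e. $(x',h)$ the set $\{u(x',\cdot)>h\}$ is empty or an interval centred at $\lambda$. The continuity of $u$ gives the conclusion.
\end{proof}

Next we compute the contribution of one boundary point to $J_\eps$. We call $c(z)\in[-1,1]$ a \emph{weight} at a regular point $z$ if, for $k=0,1$ and $F_k(h):=(h-u(z))^k$,
\begin{equation}\label{weight}
W_{F_k}(y)-W_{F_k}(z)=c(z)\int_{u(z)}^{u(y)}F_k(h)\,dh+o(|t|^{(k+1)s})\qquad\text{as $y=z+te_N\to z$}.
\end{equation}

\begin{lemma}\label{lem: local}
There is a bounded non-decreasing function $\kappa\ge0$, depending only on $s$, with the following property. Let $z$ be a regular point with weight $c(z)$ and $\nu_N(z)\ne0$, lying on a line as in Lemma~\ref{lem: W}. Then, for every $R>0$,
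\[
T_\eps(z):=\eps^{-2s}\int_{-R\eps}^{R\eps}\big[(u-P_\eps u)\,\pa_NW\big](z+te_N)\,dt
\]
satisfies $|T_\eps(z)|\le C(R)$, and
\[
\lim_{\eps\to0}T_\eps(z)=-\kappa(R|\nu_N(z)|)\,\alpha(z)^2c(z)\sgn\nu_N(z).
\]
\end{lemma}

\begin{proof}
Let $w_{k,\eps}(t):=\eps^{-(k+1)s}\big(W_{F_k}(z+\eps te_N)-W_{F_k}(z)\big)$. By \eqref{incr}, $|w_{k,\eps}(t)|\le C|t|^{(k+1)s}$. We use the notation of Lemma~\ref{lem: blow} and evaluate functions on $\R^N$ at $te_N$. Lemma~\ref{lem: W} gives $w_{1,\eps}'=U_\eps w_{0,\eps}'$, so
\[
T_\eps(z)=\int_{-R}^R(U_\eps-P_1U_\eps)\,w_{0,\eps}'=\Big[w_{1,\eps}-w_{0,\eps}P_1U_\eps\Big]_{-R}^R+\int_{-R}^Rw_{0,\eps}\,\pa_NP_1U_\eps .
\]
The bound follows from $|U_\eps(y)|\le C|y|^s$. By Lemma~\ref{lem: blow}, $P_1U_\eps\to P_1U$ in $\cC^1_{\rm loc}$. By \eqref{weight}, $w_{0,\eps}\to c(z)U$ and $w_{1,\eps}\to c(z)U^2/2$ uniformly on $[-R,R]$. Passing to the limit and undoing the integration by parts,
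\[
T_\eps(z)\to c(z)\int_{-R}^R(U-P_1U)\,\pa_NU .
\]
Let $\xi(t):=t_+^s$ on $\R$. The change of variable $t\mapsto t\nu_N$ gives the stated limit, with
\[
\kappa(R):=\int_0^R(P_1\xi-\xi)\,\xi'\,dt,
\]
where $P_1$ now acts in one dimension. The distribution $L\xi$ is homogeneous of degree $-s$, vanishes for $t>0$ and is negative for $t<0$. So it equals $-c_s|t|^{-s}\one_{\{t<0\}}$ with $c_s>0$. By \eqref{duhamel} and \eqref{kernel}, the continuous function $P_1\xi-\xi$ is positive, and it is $O(t^{-3s})$ as $t\to+\infty$. Hence $\kappa$ is non-decreasing and bounded.
\end{proof}

We say that a vertical line $\ell$ is \emph{good} if it is as in Lemma~\ref{lem: W} and:
\begin{itemize}
\item $\ell$ meets $\pa^*D\cup\bigcup_i\pa^*G_i$ in finitely many points, all regular and with $\nu_N\ne0$;
\item each $\ell\cap G_i$ is equivalent to a finite union of disjoint closed intervals, the \emph{chords} of $G_i$, on which $u=a_i$;
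\item the endpoints of these chords are the points of $\ell\cap\pa^*G_i$, with $\nu_N<0$ at the lower endpoints and $\nu_N>0$ at the upper ones.
\end{itemize}
Almost every vertical line is good. This follows from Vol'pert's slicing theorem (see \cite[Theorem G]{CCF}), because $\cH^{N-1}$-null sets have null projections.

The next lemma shows that nothing else contributes to $J_\eps$ in the limit.

\begin{lemma}\label{lem: global}
Suppose that on every good line $\ell$ the points of $\ell\cap\pa^*D$ have weights such that
\begin{equation}\label{line sum}
\sum_{z\in\ell\cap\pa^*D}\alpha(z)^2c(z)\sgn\nu_N(z)\le0 .
\end{equation}
Then $\liminf_{\eps\to0}J_\eps\ge0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. The set $\pa^*D$ is rectifiable, and $\nu_N\neq0$ holds $\sigma$-a.e. Hence there is a finite disjoint union $\Gamma\subset\pa^*D$ of sets $\{(x',\gamma_j(x')):x'\in K_j\}$, with $K_j$ compact and $\gamma_j:\R^{N-1}\to\R$ Lipschitz, such that $\sigma(\R^N\setminus\Gamma)<\eta$. For $R>0$ let
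\[
Z:=\{z+te_N:z\in\Gamma,\ |t|\le R\eps\}.
\]
For small $\eps$ these segments are disjoint. Let $b_\eps:=\eps^{-2s}Q_\eps b$ and $g_\eps:=\eps^{-2s}Q_\eps g$. By \eqref{duhamel} and Lemma~\ref{lem: W},
\begin{equation}\label{split}
J_\eps=\sum_j\int_{K_j}T_\eps(x',\gamma_j(x'))\,dx'+\int_{\R^N\setminus Z}b_\eps\,\pa_NW+\int_{D\setminus Z}g_\eps\,\pa_NW .
\end{equation}
We let first $\eps\to0$ and then $R\to+\infty$.

\emph{The first term.} By Lemma~\ref{lem: local} and dominated convergence, it tends to
\[
-\kappa(+\infty)\int_{\R^{N-1}}\sum_{z\in\ell_{x'}\cap\Gamma}\alpha(z)^2c(z)\sgn\nu_N(z)\,dx',
\]
where $\ell_{x'}$ is the vertical line over $x'$. We have $|\alpha(z)|\le[u]_{\cC^s}$ and, by the area formula, $\int\#(\ell_{x'}\cap\pa^*D\setminus\Gamma)\,dx'\le\eta$. So by \eqref{line sum} this limit is at least $-C\eta$.

\emph{The second term.} We know that $b_\eps\to b$ in $L^2\cap L^\infty$, that $\pa_NW\in L^1+L^2$, and that $|Z|\to0$. Hence this term tends to $\int b\,\pa_NW=0$.

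\emph{The third term.} We use $|\pa_NW|\le CM^{1-s}+V$, with $V$ as in \eqref{grad}. By Lemma~\ref{lem: g}, $g_\eps\to g=0$ in $L^q(D)$ for $1\le q<1/s$. The exponent conjugate to $q_1$ is smaller than $1/s$, so $\int_DV|g_\eps|\to0$. By \eqref{Pg}, $|g_\eps|\le C\eps^{-s}\min\{1,\eps M\}^\theta$ in $D$. With $\Phi(t):=t^{1-s}\min\{1,t\}^\theta$, we obtain
\begin{equation}\label{far}
\int_{D\setminus Z}M^{1-s}|g_\eps|\le\frac C\eps\int_{\R^N\setminus Z}\Phi(\eps M)=C\int_0^\infty\Phi'(t)\,\frac{|\{\eps M>t\}\setminus Z|}\eps\,dt .
\end{equation}
By \eqref{weak type}, the last integrand is at most $C\Phi'(t)/t$. This function is integrable on $(0,+\infty)$, because $\theta>s>0$.

Fix $t>0$, and split $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is the restriction to $\Gamma$. The set $\{\eps\cM\sigma_2>t/2\}$ has measure at most $C\eta\eps/t$. Since $\sigma_1(B_\rho(x))\le C_\Gamma\rho^{N-1}$, we have $\cM\sigma_1\le C_\Gamma/\dist(\cdot,\Gamma)$. Hence there is $\Lambda$, depending only on $\Gamma$, such that $\eps\cM\sigma_1(x)>t/2$ implies
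\[
\dist(x',K_j)+|x_N-\gamma_j(x')|\le\Lambda\eps/t\qquad\text{for some $j$}.
\]
If moreover $t\ge\Lambda/R$ and $x\notin Z$, then $x'\notin K_j$. These points form a set of measure at most
\[
\frac{2\Lambda\eps}t\sum_j\big|\{x':0<\dist(x',K_j)\le\Lambda\eps/t\}\big|=o(\eps),
\]
because the $K_j$ are compact. By Fatou's lemma, the upper limit of \eqref{far} as $\eps\to0$ is at most $C\eta+C\int_0^{\Lambda/R}\Phi'(t)t^{-1}dt$. The last integral vanishes as $R\to+\infty$.

Altogether $\liminf J_\eps\ge-C\eta$, with $C$ independent of $\eta$.
\end{proof}

The sign of $\alpha_i$ enters through the following fact.

\begin{lemma}\label{lem: chord}
Let $i\ge1$, and consider a chord of $G_i$ on a good line, with midpoint at height $\bar m$. Then $\psi(\bar m)$ is a weight at both its endpoints. In particular, their contributions to \eqref{line sum} cancel.
\end{lemma}

\begin{proof}
Let $z$ be an endpoint and $y=z+te_N$. By Lemma~\ref{lem: blow},
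\begin{equation}\label{expansion}
u(y)=a_i+\alpha_i\,(t\nu_N(z))_+^s+o(|t|^s).
\end{equation}
If $\alpha_i=0$, the oscillation of $u$ on $[z,y]$ is $o(|t|^s)$. By \eqref{incr}, any number in $[-1,1]$ is then a weight.

Let $\alpha_i<0$. By \eqref{expansion} at the two endpoints, $u<a_i$ immediately beyond both ends of the chord. So $a_i>0$, and as $h\uparrow a_i$ the interval $I(z,h)$ shrinks to the chord. Therefore $m(z,h)\to\bar m$. Also by \eqref{expansion}, the minimum of $u$ on $[z,y]$ is $\mu=u(y)+o(|t|^s)$. Now take $x=z$ and $F=F_k$ in \eqref{incr}. The first integral is $o(|t|^{(k+1)s})$, and the second is $\psi(\bar m)\int_{u(y)}^{a_i}F_k+o(|t|^{(k+1)s})$. This is \eqref{weight}.
\end{proof}

Lastly, we recover the shape of the sets from the symmetry of $u$.

\begin{lemma}\label{lem: shape}
Suppose that $u$ is a non-increasing function of $|x|$. Then there are $0\le r<R\le+\infty$ such that $G=B_r$, $D=\{r<|x|<R\}$ and $G_0=\{|x|>R\}$, and $u$ is strictly decreasing in $D$.
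\end{lemma}

\begin{proof}
Let us call \emph{plateau} a level set of $u$ of positive measure. In the interior of a plateau, $Lu$ is a continuous function given by an absolutely convergent integral. We claim that there it is strictly increasing in $|x|$. Take two interior points $x,\tilde x$ with $|x|<|\tilde x|$. Let $H$ be the half-space of the points closer to $x$ than to $\tilde x$, and let $y\mapsto\tilde y$ be the reflection across $\pa H$. Since $0\in H$, we have $u(y)\ge u(\tilde y)$ for $y\in H$. Equality cannot hold identically, because the bounded superlevel sets of $u$ are balls centred at $0\notin\pa H$. Thus
\[
Lu(\tilde x)-Lu(x)=c_{N,s}\int_H(u(y)-u(\tilde y))\big(|x-y|^{-N-2s}-|\tilde x-y|^{-N-2s}\big)\,dy>0,
\]
as claimed.

Since $Lu=f(u)$ a.e. in $D$, each plateau meets $D$ in a null set. Each non-null $G_i$ lies in a plateau. So $\R^N\setminus D$ is the union of the plateaus, and $D$ is a radial set. As it has finite perimeter, its set of radii is equivalent to a union of intervals which is locally finite in $(0,+\infty)$.

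Suppose that two consecutive intervals are separated by a gap $(r_1,r_2)$, with $0<r_1<r_2<+\infty$. Let $\Sigma$ be a connected component of $\{r_1<|x|<r_2\}$. Since $\sigma(\Sigma)=0$, the set $\Sigma$ lies in a single $G_i$. Here $i\neq0$, for otherwise $\{u=0\}$ would be a plateau meeting $D$. The monotonicity of $u$ at $|x|=r_1$ gives $\alpha_i\ge0$, and hence $\alpha_i=0$.

Let $z\in\pa\Sigma$ and $v:=u-a_i$. As $f(u)$ is H\"older continuous and $\alpha_i=0$, Proposition~\ref{prop: known}(ii) gives $|v(y)|\le C|y-z|^{2s+\gamma}$ for some $\gamma>0$. Take $\phi\in\cC_c^\infty(\R^N)$ with $\phi\ge0$ and $\int\phi=1$. Then $|L\phi_\eps(y)|\le C|y|^{-N-2s}$, and $L\phi_\eps(y)\to-c_{N,s}|y|^{-N-2s}$ for $y\ne0$. By dominated convergence,
\[
\int\phi_\eps(y-z)\,Lu(y)\,dy\ \to\ -c_{N,s}\int\frac{v(y)}{|y-z|^{N+2s}}\,dy,
\]
and the limit does not depend on $\phi$. We take $\phi$ supported first on one side and then on the other side of the tangent plane. This shows that the limit at $z$ of the radially monotone function $Lu|_\Sigma$ equals $f(a_i)$. That is true both for $|z|=r_1$ and for $|z|=r_2$, contradicting the strict monotonicity.

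The set $D$ is not null, since otherwise $\sigma=0$ and $u$ would be constant. Hence $D=\{r<|x|<R\}$, and $u$ is strictly decreasing there because $D$ meets no plateau. On $B_r$ we have $u=u(0)>0$, so $B_r\subset G$. Each component of $\{|x|>R\}$ lies in a single $G_i$ and is unbounded, so it lies in $G_0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm: main 1}]
Here $G_0=\emptyset$, so every point of $\pa^*D$ on a good line is an endpoint of exactly one chord of some $G_i$ with $i\ge1$. By Lemma~\ref{lem: chord}, the sum in \eqref{line sum} is zero. Lemmas~\ref{lem: global} and \ref{lem: sign} show that, for a.e. direction $e$, the function $u$ is symmetric about a hyperplane orthogonal to $e$ and non-increasing away from it. All these hyperplanes contain the barycentre $x_0$ of $(u-\frac12\max u)_+$. By continuity, the same symmetry and monotonicity hold for every hyperplane through $x_0$. So $u$ is a non-increasing function of $|x-x_0|$, and Lemma~\ref{lem: shape} completes the proof.
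\end{proof}

\section{The overdetermined problem in annular sets}\label{sec: ann}

Only the points of $\pa^*\Omega=\pa^*G_0$ remain to be considered. Note that $\alpha_0\ge0$, because $u\ge0$. Since $u$ might vanish inside $\Omega$, the terms of \eqref{line sum} need not cancel, but they have the right sign.

\begin{lemma}\label{lem: outer}
On a good line, let $(z^-,z^+)$ be a component of the complement of the chords of $G_0$, with $z^-$ below $z^+$. Then there are weights at $z^\pm$ with $c(z^-)\le c(z^+)$.
\end{lemma}

\begin{proof}
We have $\nu_N(z^-)>0>\nu_N(z^+)$, and \eqref{expansion} holds at both points with $i=0$. If $\alpha_0=0$, we can take both weights equal to $0$.

Let $\alpha_0>0$. On the line, the set $\{u>0\}$ has a component $I^-$ with lower endpoint $z^-$ and a component $I^+$ with upper endpoint $z^+$. Either they coincide or $I^-$ lies below $I^+$. So the heights of their midpoints satisfy $m^-\le m^+$. We show that $\psi(m^-)$ is a weight at $z^-$; the argument for $\psi(m^+)$ at $z^+$ is symmetric.

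Fix $\eta\in(0,1)$ and a point $\bar y\in I^-$. Let $y=z^-+te_N$ with $t>0$. By \eqref{expansion}, and since $u$ has a positive minimum on compact subsets of $I^-$, we have $u\ge(1-\eta)u(y)$ on $[y,\bar y]$ for small $t$. Thus, for $0<h<(1-\eta)u(y)$, the interval $I(y,h)$ contains $[y,\bar y]$ and is contained in $I^-$. As $\bar y$ is arbitrary, $m(y,h)\to m^-$ as $t\to0$, uniformly for such $h$. We have $W_{F_k}(z^-)=0$, and the remaining values of $h$ contribute at most $C\eta t^{(k+1)s}$ to $W_{F_k}(y)$. Since $\eta$ is arbitrary, \eqref{weight} follows for $t>0$. For small $t<0$, it holds because $u(y)=0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm: main 2}]
By Lemma~\ref{lem: chord}, the points of $\pa^*G_i$ with $i\ge1$ contribute zero to \eqref{line sum}. The points of $\pa^*\Omega$ come in pairs $z^\pm$ as in Lemma~\ref{lem: outer}, and each pair contributes $\alpha_0^2(c(z^-)-c(z^+))\le0$. So Lemmas~\ref{lem: global} and \ref{lem: sign} apply in a.e. direction. As in the exterior case, $u$ is radial and non-increasing about a point, and we conclude by Lemma~\ref{lem: shape}.
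\end{proof}

\section{An existence result}\label{sec: ex}

\begin{proof}[Proof of Theorem~\ref{thm: sharp}]
Let $k\in\cC_c^\infty(B_2)$ be radial and non-increasing, with $k=1$ in $B_1$. Let $U$ be its Riesz potential, so that $LU=k$. The function $U$ is smooth, positive and radial, has finite energy and tends to $0$ at infinity. Moreover $U'(r)<0$ for $r>0$. Indeed, if $\tilde y$ is the reflection of $y$ across $\{y_1=0\}$, then for $x_1>0$
\[
\pa_1U(x)=c\int_{\{y_1>0\}}\pa_1k(y)\big(|x-y|^{2s-N}-|x-\tilde y|^{2s-N}\big)\,dy<0 .
\]

For a radial $\phi\in\cC_c^\infty(B_4)$, let $H\phi$ minimize the energy, in the completion of $\cC_c^\infty(\R^N)$, among the functions equal to $\phi$ in $G$. It is radial and $s$-harmonic outside $\overline G$. By comparison,
\[
|H\phi|\le\|\phi\|_\infty\min\{1,CU\}.
\]
The difference $H\phi-\phi$ is bounded, vanishes in $G$, and solves an equation with smooth bounded right hand side outside $\overline G$. So $H\phi\in\cC^s(\R^N)$ by \cite[Theorem A.1]{SV}. By Proposition~\ref{prop: known}(ii), $(\pa_\nu)_sH\phi$ exists on the sphere $\{|x|=j\}$, $j=1,2$, where it equals a constant $A_j(\phi)$ with $|A_j(\phi)|\le C\|\phi\|_{\cC^2}$.

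Fix a radial $\chi\in\cC_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ in $B_3$. Since $0\le H\chi\le1$, we have $A_j(\chi)\le0$. As $G$ is not a ball, Theorem~\ref{thm: model 1} with $f=0$ shows that $A_1(\chi)\neq A_2(\chi)$.

For small $\delta>0$ let $\phi^\delta(x):=\chi(x)(U(0)-U(\delta x))$, so that $\|\phi^\delta\|_{\cC^2}\le C\delta^2$. We set
\[
\tau:=\frac{A_2(\phi^\delta)-A_1(\phi^\delta)}{A_1(\chi)-A_2(\chi)}=O(\delta^2),\qquad u(x):=U(\delta x)+H(\phi^\delta+\tau\chi)(x).
\]
Then $u=a:=U(0)+\tau$ in $G$, and $Lu=\delta^{2s}k(\delta x)$ outside $\overline G$. By the choice of $\tau$, $(\pa_\nu)_su$ has the same value $\alpha$ on the two spheres. Moreover,
\[
|u(x)-U(\delta x)|\le C\delta^2U(x)\le C\delta^2U(\delta x),
\]
so $u>0$ for small $\delta$.

Let $v(x):=u(x/\delta)$. The difference $v-U$ is $O(\delta^2)$ in $\R^N$ and is $s$-harmonic in $\{|x|>2\delta\}$. Hence it is $O(\delta^2)$ in $\cC^1(\{1/2\le|x|\le3\})$. For small $\delta$ it follows that $v'<0$ on $[1/2,3]$, that $v>v(1)$ in $B_1$, and that $v<v(2)$ outside $\overline{B_2}$. We define $f(v(r)):=\delta^{2s}k(r)$ for $r\in[1/2,3]$, and extend $f$ by constants. Then $f$ is smooth, it vanishes on $(-\infty,v(2)]$, and $Lu=f(u)$ outside $\overline G$. Finally $\alpha>0$, since otherwise Theorem~\ref{thm: model 1} would force $G$ to be a ball.
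\end{proof}

\appendix

\section{Weak solutions in open sets}

The next statement applies, in particular, to the Lipschitz sets of Theorems~\ref{thm: model 1} and \ref{thm: model 2}.

\begin{proposition}
Let $D$ be an open set of finite perimeter, with compact boundary and $\cH^{N-s}(\pa D)=0$. If $u\in\cC^s(\R^N)$ satisfies $\cE(u,\varphi)=\int f(u)\varphi$ for all $\varphi\in\cC_c^\infty(D)$, then \eqref{weak} holds.
\end{proposition}

\begin{proof}
Let $\phi\in\cC_c^\infty(\R^N)$ and $\varphi:=\phi\one_D\in W^{s,1}(\R^N)$. Given $\eta\in(0,1)$, we cover $\pa D$ by finitely many balls $B_{r_j}(x_j)$ with $\sum r_j^{N-s}<\eta$. Let
\[
\zeta_j(x):=\min\{1,(2-|x-x_j|/r_j)_+\},\qquad\zeta:=\max_j\zeta_j .
\]
Then $[\zeta]_{W^{s,1}}\le\sum_j[\zeta_j]_{W^{s,1}}\le C\eta$ and $|\{\zeta>0\}|\le C\eta$. The function $(1-\zeta)\varphi$ is Lipschitz with compact support in $D$. By mollification and \eqref{Ws1}, it is an admissible test function. On the other hand,
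\[
[\zeta\varphi]_{W^{s,1}}\le\|\varphi\|_\infty[\zeta]_{W^{s,1}}+\int_{\{\zeta>0\}}\int_{\R^N}\frac{|\varphi(x)-\varphi(y)|}{|x-y|^{N+s}}\,dy\,dx\ \to\ 0
\]
as $\eta\to0$. We pass to the limit using \eqref{Ws1}.
\end{proof}

\end{document}
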